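\documentclass[a4paper]{amsart}
\usepackage{lmodern,mathtools,amssymb,enumerate,stmaryrd,tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
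\newcommand{\sA}{\mathsf{A}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\inte}{int}

\title[The cobordism category of non-compact manifolds]{The homotopy type of the cobordism category of non-compact topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the classifying space of the cobordism category of topological $d$-manifolds which need not be compact, but have a proper map to a locally compact space $K$. For every $d$ it is $\Omega^{\infty-1}$ of the locally finite homology of $K$ with coefficients in $MT\Top(d)$. For compact $K$ and $d\neq 4$ this is the theorem of Gomez Lopez and Kupers. There is also a version for tangential structures with a condition at infinity. The proof cuts manifolds into infinitely many compact pieces, and controls these by additivity and by transfers along self-coverings of tori.
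\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper removes the compactness hypothesis from a theorem of Gomez Lopez and Kupers \cite{GLK}, the topological counterpart of the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}. It says that for $d\neq4$ the cobordism category of compact topological $d$-manifolds has classifying space $\Omega^{\infty-1}MT\Top(d)$, with $MT\Top(d)$ the Thom spectrum of minus the universal $\bR^d$-bundle.

Fix a $\sigma$-compact, locally compact Hausdorff space $K$. The objects and morphisms of our category $\Cob^\Top(d;K)$ are topological manifolds, of dimensions $d-1$ and $d$, with a proper map to $K$. They may have infinitely many components, ends or handles. Families are fibre bundles, so the space of all morphisms is
\[\bigsqcup_{[W]}\mr{Map}^{\mr{proper}}(W,K)\sslash\Top(W),\]
where $\Top(W)$ is the group of \emph{all} homeomorphisms of the cobordism $W$. The locally finite homology of $K$ with coefficients in a spectrum $E$ is
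\[H^{\mr{lf}}(K;E)\coloneqq\holim_{K'\subset K\text{ compact}}E\wedge\cofib\big((K\setminus K')_+\to K_+\big).\]

\begin{atheorem}\label{thm.A}
For all $d\geq0$ and all such $K$ we have $B\Cob^\Top(d;K)\simeq\Omega^{\infty-1}H^{\mr{lf}}(K;MT\Top(d))$.
\end{atheorem}

Taking $K$ to be a point recovers the compact theorem. Here are three other cases.
\begin{enumerate}[(i)]
\item For $K=\bR^m$ we get $\Omega^{\infty-m-1}MT\Top(d)$. Thus all deloopings, and with them the negative homotopy groups of $MT\Top(d)$, come from cobordism categories with a single direction of composition.
\item If $K$ is a wedge of $m\geq1$ rays, a proper map to $K$ amounts, up to contractible choice, to a colouring of the ends by $m$ colours. The morphism spaces consist of classifying spaces of groups of colour-preserving homeomorphisms, and we get $(\Omega^{\infty-2}MT\Top(d))^{m-1}$.
\item If $K$ is infinite and discrete, the category is an infinite power of the compact one. The theorem then says that its classifying space is the corresponding power of $\Omega^{\infty-1}MT\Top(d)$, although $B$ does not preserve infinite products in general.
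\end{enumerate}

Properness can be built into a tangential structure. A \emph{filtered tangential structure} $\xi_*$ is a numerable topological $\bR^d$-bundle $\xi$ over a space $U_0$, together with open subsets $U_0\supset U_1\supset\cdots$. We write $\xi_n$ for the restriction of $\xi$ to $U_n$, and $MT\xi_n$ for the Thom spectrum of $-\xi_n$. A $\xi$-structure on a manifold is \emph{proper} if for each $n$ its underlying map takes the complement of some compact set into $U_n$. Manifolds with a proper $\xi$-structure form a cobordism category $\Cob^{\xi_*}(d)$, and we put
\[MT\xi_*\coloneqq\holim_n\cofib(MT\xi_n\to MT\xi).\]

\begin{atheorem}\label{thm.B}
For all $d\geq0$ and every filtered tangential structure $\xi_*$ we have $B\Cob^{\xi_*}(d)\simeq\Omega^{\infty-1}MT\xi_*$, naturally in $\xi_*$.
\end{atheorem}

When $U_1=\varnothing$ the manifolds are compact, and for $d\neq4$ this is the version of the theorem of \cite{GLK} with tangential structures. Lemma \ref{lem.AfromB} deduces Theorem \ref{thm.A} from Theorem \ref{thm.B}. In outline, the latter is the composite of weak equivalences
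\begin{align*}
B\Cob^{\xi_*}(d)&\simeq\|\cR\|&&(1)\\
&\simeq\holim_n\hofib\big(\|\cC^{\xi_n}\|\to\|\cC^{\xi}\|\big)&&(2)\\
&\simeq\holim_n\hofib\big(\Omega^{\infty-2}MT\xi_n\to\Omega^{\infty-2}MT\xi\big)\\
&\simeq\Omega^{\infty-1}MT\xi_*.
\end{align*}
Here $\cR$ parametrises cobordisms with exhaustions by compact submanifolds, and $\cC^\xi$ parametrises compact manifolds cut in two directions. Step (2) combines Steimle's additivity theorem \cite{Ste} with a result on infinite products. For (1) we show that finite families can be given exhaustions, and then use (2) to construct a retraction.

Non-compact manifolds also occur in the spaces of submanifolds of \cite{BM,RW,GLK}, and B\"okstedt and Madsen \cite{BM} use them to deloop the smooth cobordism category by multiple categories. There a family is only a submersion, and topology may vanish at infinity. The methods used for those spaces do not carry over to fibre bundles. Isotopy extension fails for non-compact submanifolds, as one sees by sliding a knot along a line to infinity, and a non-compact slice of one fibre need not be a slice of any nearby fibre. We know of no earlier computation of this kind for fibre bundles of non-compact manifolds, even smooth ones. Ends of smooth manifolds are related to the compact bordism category in \cite{Mez}. Theorem \ref{thm.A} is modelled on the work of Pedersen and Weibel on algebraic $K$-theory \cite{PW}, and our result on products plays the part of Carlsson's theorem \cite{Car}.

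\begin{remark}
The contribution of this paper is the non-compact case. Our input from the compact case is proved in \cite{GLK} for $d\neq4$, and Gomez Lopez indicates another proof of it by scanning in \cite{GL}. To avoid a restriction on $d$ we include a short argument, Proposition \ref{prop.thom}.
\end{remark}

\begin{remark}
A full analogue of \cite{PW} would also treat the groups of \emph{bounded} homeomorphisms over a metric space, where one expects coarse homology. We do not prove this. Our argument would need to cut off an isotopy near a hypersurface while keeping its tracks small, and we do not know how to do so.
\end{remark}

\subsection{Conventions}

\begin{convention}
Manifolds are second countable and Hausdorff, and submanifolds are locally flat. Groups of homeomorphisms and spaces of maps are simplicial sets. A simplex of a space of proper maps or structures on $W$ must be proper on $\Delta^k\times W$.
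\end{convention}

\begin{convention}
Semisimplicial spaces are realised by the thick realisation $\|-\|$, for which we refer to \cite{ERW}.
\end{convention}

\section{Recollection on compact cobordism categories}

We collect what we need from the compact theory. All of it holds in every dimension.

\subsection{Spectra of submanifolds}

Let $\xi$ be a numerable topological $\bR^d$-bundle over $U_0$. A \emph{$\xi$-structure} on a topological submersion $\pi\colon X\to S$ of relative dimension $d$ is a microbundle map from the vertical tangent microbundle $T_\pi X$ to $\xi$. We denote its underlying map by $\ell\colon X\to U_0$.

As in \cite[\S3]{GLK}, a $k$-simplex of $\Psi_d^\xi(\bR^N)$ is a closed subset $X\subset\Delta^k\times\bR^N$ which is a locally flat family of $d$-dimensional submanifolds, together with a $\xi$-structure. The definition makes sense with any space in place of $\Delta^k$. Translation in a new coordinate direction makes these simplicial sets, based at $\varnothing$, into a spectrum $\Psi^\xi(d)$. Let $\psi^\xi(d,N,2)$ consist of the submanifolds of $\bR^2\times(-1,1)^{N-2}$, and let $\psi^\xi(d,\infty,2)$ be the union over $N$.

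\begin{theorem}[Gomez Lopez--Kupers]\label{thm.hprinciple}
For all $d$ we have $\psi^\xi(d,\infty,2)\simeq\Omega^{\infty-2}\Psi^\xi(d)$, naturally in $\xi$.
\end{theorem}

Indeed, \cite[\S5]{GLK} shows for all $d$ that the sheaf $\Psi_d^\xi(-)$ is microflexible, and hence satisfies Gromov's $h$-principle on open manifolds. There this is applied to $\bR\times D^{N-1}$ relative to the boundary, and we apply it to $\bR^2\times D^{N-2}$.

\subsection{The Thom spectrum}

\begin{proposition}\label{prop.thom}
For all $d$ we have $MT\xi\simeq\Psi^\xi(d)$, naturally in $\xi$.
\end{proposition}

\begin{proof}
Fix $N$ and write $\Psi=\Psi^\xi_d(\bR^N)$. It contains the Grassmannian of \cite[\S7.2]{GLK},
\begin{equation}\label{eq.gr}
\Gr=\Top(N)\times_{\Top(N\,\mr{pres}\,d)}\Bun(T\bR^d,\xi),
\end{equation}
where the groups fix the origin and the smaller one preserves $\bR^d$. Let $\Phi$ be $\Gr$ or $\Psi$. Define $\Phi^{\mr{on}},\Phi^{\mr{off}}\subset\Phi\times\mr{Sing}(\bR^N)$ to consist of the pairs $(X,x)$ for which the graph of $x$ is contained in, respectively disjoint from, $X$. Let $C\Phi$ be the mapping cone of the inclusion of $\Phi^{\mr{off}}$.

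Taking products with the pair $(\bR,\bR\setminus0)$ assembles these cones, for varying $N$, into a spectrum. For $\Phi=\Gr$ this is $MT\xi$. For $\Phi=\Psi$ the map $(X,x)\mapsto X-x$ identifies it with $\Psi^\xi(d)$, up to the sign of the suspension coordinates, because dilation contracts the submanifolds missing the origin to $\varnothing$. So it suffices to prove that $C\Gr\to C\Psi$ is an isomorphism on cohomology with coefficients in any abelian group $A$.

Let $\mathsf J$ be the category whose objects are the simplices of $\Phi$, and whose morphisms $X'\to X$ are the \emph{continuous} maps $a\colon\Delta^m\to\Delta^k$ with $a^*X=X'$. A singular $m$-simplex of the space $X$ is the same as such a morphism together with a section of $X'$. Hence, as a functor on $\mathsf J$, the set of singular $m$-simplices is a sum of corepresentable functors indexed by $\Phi^{\mr{on}}_m$. It follows that $\mr{hocolim}_{\mathsf J}X\simeq\Phi^{\mr{on}}$. In the same way, the homotopy colimits of $\Delta^k\times\bR^N$ and of the complement of $X$ in it are $\Phi\times\mr{Sing}(\bR^N)$ and $\Phi^{\mr{off}}$.

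By local flatness, the local cohomology sheaves of $\Delta^k\times\bR^N$ along $X$ vanish outside degree $N-d$. In that degree we find $A$ twisted by the orientations of $T_\pi X$, compatibly with pullback along $a$. The homotopy limit over $\mathsf J$ of the resulting equivalences of cochain complexes is a Thom isomorphism
\[\widetilde H^*(C\Phi;A)\cong H^{*-(N-d)}(\Phi^{\mr{on}};A^{\mr{tw}}),\]
natural for the inclusion $\Gr\subset\Psi$.

It remains to see that $\Gr^{\mr{on}}\to\Psi^{\mr{on}}$ is a weak equivalence. The source is equivalent to $\Gr$, since planes are contractible. Translating $x$ to the origin and zooming in shows that the target is equivalent to the simplicial set of germs of submanifolds through the origin. By local flatness, the latter is given by \eqref{eq.gr} with all three terms replaced by germs at the origin. Passing to germs is a weak equivalence on $\Bun(T\bR^d,\xi)$. By Kister's theorem and its relative version \cite[\S A.4]{GLK}, it is also one on $\Top(N)$, on $\Top(d)$, and on the subgroup of $\Top(N)$ fixing $\bR^d$ pointwise, and hence on $\Top(N\,\mr{pres}\,d)$. The actions are free, so the claim follows.
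\end{proof}

\subsection{Additivity}

A semi-Segal space is \emph{weakly unital} if each object is the target of an equivalence, and a map of such is \emph{weakly unital} if it preserves equivalences. By \cite{Har} these present $\infty$-categories and functors. The passage to $\infty$-categories changes neither the mapping spaces nor the equivalence classes of objects, so it preserves arbitrary products. It also preserves classifying spaces, cf.\ \cite[\S3.2]{Ste}.

\begin{theorem}[{Steimle \cite[Theorem 2.11]{Ste}}]\label{thm.additivity}
Let $\cD'\to\cD\leftarrow\cC$ be weakly unital maps of weakly unital semi-Segal spaces, the second being a cartesian and cocartesian fibration. Then
\[B(\cD'\times^h_{\cD}\cC)\lra B\cD'\times^h_{B\cD}B\cC\]
is a weak equivalence.
\end{theorem}

The hypotheses of this theorem are preserved by arbitrary products.

\section{The cobordism category of non-compact manifolds}

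In this section we define our categories and reduce Theorem \ref{thm.A} to Theorem \ref{thm.B}.

\subsection{Families and cuts}

Our \emph{parameter spaces} $S$ are manifolds with boundary, with all continuous maps between them. If $\cF$ is a presheaf of groupoids on parameter spaces, or just on simplices, then $|\cF|$ is the realisation of $[k]\mapsto B\cF(\Delta^k)$. We omit the bars when it is clear that $\cF$ is regarded as a space.

\begin{definition}
A \emph{family} over $S$ is a topological submersion $\pi\colon X\to S$ of relative dimension $d$, with $X$ second countable and Hausdorff, together with a $\xi$-structure. A closed subset of $X$ is \emph{$S$-compact} if it is proper over $S$.

A \emph{cut} is a closed subset $A\subset X$ such that each point of its frontier $\partial A$ has a submersion chart $S'\times\bR^d$ in which $A=\{x_1\leq0\}$. Two cuts are \emph{transverse} if each common frontier point has a chart in which they are $\{x_1\leq0\}$ and $\{x_2\leq0\}$. We write $A\prec A'$ if $A\subset\inte A'$, and $[A,A']\coloneqq A'\setminus\inte A$.
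\end{definition}

We shall equip families with data which determine a closed subset $Y\subset X$. The groupoid of \emph{germs along $Y$} has these families as objects. Its morphisms are the germs along $Y$ of homeomorphisms over $S$ which preserve the $\xi$-structure and the data.

\subsection{The definition}

Fix a filtered tangential structure $\xi_*$.

\begin{definition}\label{def.cob}
Let $\cN_p(\Delta^k)$ be the groupoid of germs along the \emph{core} $Y=[A_0,A_p]$ of families over $\Delta^k$ with cuts $A_0\prec\cdots\prec A_p$, subject to two conditions:
\begin{enumerate}[(i)]
\item near $Y$, and disregarding the $\xi$-structure, the family with its cuts is isomorphic to the product of $\Delta^k$ and a manifold with cuts;
\item $Y\cap\ell^{-1}(U_0\setminus U_n)$ is compact for all $n$.
\end{enumerate}
The \emph{cobordism category} $\Cob^{\xi_*}(d)$ is the semisimplicial space $[p]\mapsto|\cN_p|$, whose face maps forget cuts, and $B\Cob^{\xi_*}(d)\coloneqq\|\cN_\bullet\|$.
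\end{definition}

\begin{lemma}
This is a semi-Segal space, with
\[|\cN_0|\simeq\bigsqcup_{[P]}\Bun^{\mr{proper}}(TP\oplus\epsilon,\xi)\sslash\Top(P),\qquad
|\cN_1|\simeq\bigsqcup_{[W]}\Bun^{\mr{proper}}(TW,\xi)\sslash\Top(W).\]
Here $P$ runs over all $(d-1)$-manifolds without boundary, and $W$ over all $d$-manifolds whose boundary is split into an incoming and an outgoing part.
\end{lemma}

\begin{proof}
By (i), $|\cN_1|$ is given by the stated formula with homeomorphisms and structures replaced by their germs along $W$ in $W\cup\partial W\times[0,\infty)$. The group of such germs surjects onto $\Top(W)$. Its kernel is contracted by pushing a germ out along the collar and filling in with the identity. Germs of structures are treated in the same way, and so are the other $\cN_p$. Using the collar again, restriction to a boundary part is a Kan fibration both on homeomorphisms and on proper structures. This gives the Segal condition.
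\end{proof}

For $U_1=\varnothing$ these are the moduli spaces of compact manifolds which make up the nerve in \cite[\S4]{GLK}. We define $\Cob^\Top(d;K)$ as in Definition \ref{def.cob}, with a map to $K$ that is proper on the core in place of the $\xi$-structure.

\begin{lemma}\label{lem.AfromB}
Theorem \ref{thm.B} implies Theorem \ref{thm.A}.
\end{lemma}

\begin{proof}
Choose compact sets $\varnothing=K_0\subset K_1\subset\cdots$ whose interiors cover $K$. Put $U_n=B\Top(d)\times(K\setminus K_n)$, with $\xi$ pulled back from the universal bundle. A proper $\xi$-structure is a proper map to $K$ together with a bundle map to the universal bundle. The latter is a contractible choice \cite[\S3.3]{GLK}, so the two categories are levelwise equivalent. Finally, $MT\xi_n\simeq MT\Top(d)\wedge(K\setminus K_n)_+$.
\end{proof}

\section{Compact manifolds with a grid}\label{sec.grid}

We will cut cobordisms into compact pieces with corners. In this section we study the moduli spaces of such pieces. Only $\xi$ matters here, and not its filtration.

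\subsection{The definition}

\begin{definition}
A \emph{$(p,q)$-grid} on a family consists of cuts $A_0\prec\cdots\prec A_p$ and $C_0\prec\cdots\prec C_q$, with each $A_i$ transverse to each $C_j$, whose \emph{core} $[A_0,A_p]\cap[C_0,C_q]$ is $S$-compact. Let $\cC_{p,q}=\cC^\xi_{p,q}$ be the presheaf of groupoids of germs along the core of families with a $(p,q)$-grid. We put
\[G_q\coloneqq\|\cC_{\bullet,q}\|,\qquad F\coloneqq\|G_\bullet\|=\|\cC^\xi\|.\]
\end{definition}

\subsection{Comparison to long manifolds}

\begin{proposition}\label{prop.grid}
We have $F\simeq\Omega^{\infty-2}MT\xi$, naturally in $\xi$.
\end{proposition}

We trade functions for cuts, one direction at a time. Consider families with data of one of two types:
\begin{enumerate}[(a)]
\item a continuous function $s\colon X\to\bR$, in which case $Y\coloneqq s^{-1}(0)$;
\item cuts $A_0\prec\cdots\prec A_p$, in which case $Y\coloneqq[A_0,A_p]$.
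\end{enumerate}
In type (b), all further cuts are required to be transverse to the $A_i$. Let $\cE$ consist of such families with a continuous function $u\colon X\to\bR$ for which $Y\cap u^{-1}(0)$ is $S$-compact. Let $\cE_q$ consist of such families with cuts $C_0\prec\cdots\prec C_q$ for which $Y\cap[C_0,C_q]$ is $S$-compact. In both cases we take germs along the $S$-compact set just named.

\begin{lemma}\label{lem.cutting}
There is a zigzag of weak equivalences $|\cE|\simeq\|\cE_\bullet\|$, natural in $\xi$ and, in type (b), compatible with forgetting some of the $A_i$.
\end{lemma}

\begin{proof}
Let $\cL$ have the same objects as $\cE$, but take germs along $Y$. Call a cut $C$ \emph{adapted} to $u$ if, outside some $S$-compact subset of $Y$, every point of $Y$ either has $u<0$ and lies in $\inte C$, or has $u>0$ and lies outside $C$. Let $\cL_q$ be obtained from $\cL$ by adding adapted cuts $C_0\prec\cdots\prec C_q$. The zigzag is
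\[|\cE|\longleftarrow|\cL|\longleftarrow\|\cL_\bullet\|\lra\|\cE_\bullet\|.\]

The left map is a weak equivalence by Lemma \ref{lem.presheaves}(iii). For the right map, note that the functions $u$ to which a given object of $\cE_q$ is adapted form a convex set. This set contains any function that is negative on $\inte C_0$ and positive outside $C_0$. So parts (ii) and (iii) of Lemma \ref{lem.presheaves} show that this map is a levelwise weak equivalence.

For the middle map we use Lemma \ref{lem.presheaves}(i). On the stalk at $b\in S$, its fibre is the semisimplicial set of $\prec$-chains of germs of adapted cuts. This is contractible provided that, for finitely many adapted cuts $C_i$, there is an adapted cut $C$ with $C_i\prec C$ for all $i$, since then every finite subcomplex can be coned off. We construct $C$, shrinking $S$ around $b$ whenever necessary.

Subtracting a compactly supported non-negative function from $u$ does not change which cuts are adapted. So we may assume that $u<0$ on each $Y\cap C_i$. By Theorem \ref{thm.charts}(i), the compact set $Z_b=Y_b\cap u^{-1}(0)$ lies in a chart $S\times V$ which misses the $C_i$, and in which the $A_i$, if present, are products. Let $V_0\subset V$ be a compact neighbourhood of $Z_b$, and choose $\epsilon>0$ with $|u|>\epsilon$ on $Y_b\cap\partial V_0$. Theorem \ref{thm.transversality} gives a cut $C'$ of $V$ which contains $\{u_b\leq-\epsilon\}$ in its interior and misses $\{u_b\geq\epsilon\}$.

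After shrinking $S$, the set $Y\cap u^{-1}(0)$ lies in $S\times\inte V_0$, and $S\times C'$ agrees with $\{u\leq0\}$ near $Y\cap(S\times\partial V_0)$. Take $C$ to be $S\times C'$ inside $S\times V_0$, and $\{u\leq0\}$ outside it. Near $Y$ this is an adapted cut with $C_i\prec C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.grid}]
The presheaf $\cE_p$ of type (a) is the presheaf $\cE$ of type (b), and $\cE_q$ of type (b) is $\cC_{p,q}$. So two applications of Lemma \ref{lem.cutting} identify $F$ with the space of germs of families with a map $f\colon X\to\bR^2$, along an $S$-compact zero set. By Lemma \ref{lem.presheaves}(iii) we may replace germs by isomorphisms of entire families. Call the resulting presheaf $\cD'$, and let $\cD\subset\cD'$ consist of those objects for which $(\pi,f)$ is proper.

To compare these, consider triples $(X,f,\lambda)$ with $\lambda\colon X\to[1,\infty)$ continuous and $(\pi,\lambda f)$ proper. Over each object of $\cD'$ the choices of $\lambda$ form a non-empty convex set. On the other hand, the concordance $(\lambda^\tau f,\lambda^{1-\tau})$ deforms the triples onto those with $\lambda=1$, that is, onto $\cD$. Hence $|\cD|\simeq|\cD'|$.

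By Theorem \ref{thm.hprinciple} and Proposition \ref{prop.thom}, it remains to prove that the map $\psi^\xi(d,\infty,2)\to|\cD|$ which remembers the first two coordinates is a weak equivalence. Fix $(X,f)\in\cD(\Delta^k)$. By Lemma \ref{lem.presheaves}(ii), we need the contractibility of the simplicial set of maps $g$ from $X$ to some cube $(-1,1)^N$ for which $(f,g)$ is a locally flat family of embeddings. Such embeddings are closed because $(\pi,f)$ is proper.

As $X$ is finite-dimensional, it is covered by finitely many open sets $X_a$, each a countable disjoint union of open subsets of submersion charts. Let $\phi_a\colon X_a\to(-1,1)^{d+1}$ record the fibre coordinates in these charts, and the index of the chart in its last coordinate. Choose $\lambda_a\colon X\to[0,1]$ supported in $X_a$, such that the interiors of the sets $\lambda_a^{-1}(1)$ cover $X$. Then $g_0=\frac12(\lambda_a,\lambda_a\phi_a)_a$ is injective on fibres, and $(f,g_0)$ is locally a graph, hence locally flat.

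Adjoining continuous coordinates to a locally flat family keeps it locally flat, again because the result is a graph. Given a finite subcomplex of maps $g$, place $g_0$ in unused coordinates. The homotopies $(g,\tau g_0)$ and $((1-\tau)g,g_0)$ then contract the subcomplex.
\end{proof}

\subsection{Additivity for grids}

The next lemma follows the proof of the Genauer sequence in \cite{Ste}.

\begin{lemma}\label{lem.bicartesian}
\begin{enumerate}[(i)]
\item Each $\cC_{\bullet,q}$ is a weakly unital semi-Segal space, and the face maps in $q$ are weakly unital. Under disjoint union $\cC_{\bullet,q}$ is symmetric monoidal, and for each object $P$ there is a morphism $P\sqcup\overline P\to\varnothing$ for some $\overline P$.
\item The map $e=(d_1,d_0)\colon\cC_{\bullet,1}\to\cC_{\bullet,0}\times\cC_{\bullet,0}$ is a cartesian and cocartesian fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
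The Segal condition, in both $p$ and $q$, is Corollary \ref{cor.restriction}. Given the germ of a $\xi$-manifold along a closed hypersurface $\Sigma$ with a chosen inner side, let $\cM(\Sigma)$ be the moduli space of compact $\xi$-manifolds with this germ along their boundary.

Suppose that $L$ is a thin inner collar of a compact codimension zero submanifold of $\Sigma$, and that $\Sigma'$ is obtained by pushing $\Sigma$ across $L$. Then gluing on $L$ is a weak equivalence $\cM(\Sigma')\to\cM(\Sigma)$. Indeed, by uniqueness of collars it changes neither the homeomorphism types of the fillings nor the homotopy types of their homeomorphism groups. It does not change the spaces of $\xi$-structures either, since $\Sigma\cup L$ deformation retracts onto $\Sigma$.

For (i), take a thin collar $P\times[0,1]$ inside the germ of an object $P$, compatible with the $C_j$. This is a morphism with target $P$. It is an equivalence by the previous paragraph, applied first to the hypersurfaces $\partial C_j$ and then to the boxes between them. The face maps in $q$ preserve such cylinders, so they are weakly unital. Declaring both ends of the cylinder incoming gives a morphism $P\sqcup\overline P\to\varnothing$.

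For (ii), let $P$ be an object of $\cC_{\bullet,1}$, with $e(P)=Q$, and let $V\colon Q\to Q'$ be a morphism. By Corollary \ref{cor.restriction}, the space of morphisms $P\to P'$ over $V$ is $\cM(P\cup V\cup P')$. Glue the germs along $P$ and $V$. In the result choose a thin inner collar $L\cong(P\cup V)\times[0,1]$, whose side $Q'\times[0,1]$ lies in the frontier of the outgoing cut of $V$. Put
\[P'\coloneqq(P\cup V)\times\{1\}\cup Q'\times[0,1].\]
Then $L\colon P\to P'$ is a morphism over $V$. For any object $P''$ and morphism $V'\colon Q'\to e(P'')$, precomposition with $L$ is the map
\[\cM(P'\cup V'\cup P'')\lra\cM(P\cup V\cup V'\cup P'')\]
which glues on $L$. This is a weak equivalence, so $L$ is cocartesian. Cartesian lifts are constructed symmetrically.
\end{proof}

In particular each $G_q$ is a group-like $E_\infty$-space. Write $G_1(x,y)$ for the homotopy fibre of $G_1\to G_0\times G_0$ over $(x,y)$.

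\begin{lemma}\label{lem.cech}
For $x,y\in G_0$, the map from $G_1(x,y)$ to the space of paths in $F$ from $x$ to $y$ is a weak equivalence. Moreover, $G_\bullet$ is the \v Cech nerve of the $\pi_0$-surjective map $G_0\to F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.bicartesian} and Theorem \ref{thm.additivity}, the Segal condition in $q$ survives realisation in $p$. So $G_\bullet$ is a semi-Segal space. Consider the map
\[\theta=(d_2,d_1)\colon G_2\lra G_1\times^h_{G_0}G_1\]
to the space of pairs of edges with a common source. It is a map of group-like $E_\infty$-spaces over the first copy of $G_1$. Both sides surject onto $\pi_0G_1$, since a further cut can always be added in a thin collar.

By the Segal condition, both homotopy fibres over $\varnothing\in G_1$ are the homotopy fibre of the source map $G_1\to G_0$. By Theorem \ref{thm.additivity}, this is the classifying space of the part of $\cC_{\bullet,1}$ where $\partial C_0$ misses the core. There the cut $C_0$ may be repeated, which shows that $\theta$ induces the identity on these fibres. Hence $\theta$ is a weak equivalence. With the symmetric argument, we conclude that all morphisms of $G_\bullet$ are equivalences.

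Let $E_q$ be the homotopy fibre over $x$ of the first vertex map $G_{q+1}\to G_0$. As morphisms are invertible, $E_q\simeq E_0^{q+1}$. Since $E_0$ is non-empty, $\|E_\bullet\|$ is contractible. For the same reason, the map $E_\bullet\to G_\bullet$ forgetting the first vertex is homotopy cartesian. By Segal's theorem on realising such maps \cite[\S2]{ERW}, the fibre $G_1(x,y)$ of $E_0\to G_0$ is the homotopy fibre of $\|E_\bullet\|\to F$ over $y$. This is the first claim. The second follows from it and the Segal condition.
\end{proof}

\section{Infinite products of cobordism categories}

In this section we show that classifying spaces commute with the infinite products that we shall meet. For the algebraic $K$-theory of suitable categories this is due to Carlsson \cite{Car}. Kasprowski and Winges \cite{KW} prove it by shortening binary complexes, and our telescoping sums are in their spirit. The use of transfers along expanding maps of tori is familiar from \cite{FH}.

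\begin{proposition}\label{prop.products}
Let $(\sA_i)_{i\in I}$ be symmetric monoidal $\infty$-categories such that the monoid $\pi_0B(\prod_i\sA_i)$ is a group. Then $B(\prod_i\sA_i)\to\prod_iB\sA_i$ is a weak equivalence.
\end{proposition}

\subsection{Cubical approximation}

Fix $k\geq0$ and let $\bT^k=\bR^k/\mathbb Z^k$. For $r\geq1$ let $\Box_r$ be the poset of closed cells of the cubical subdivision of $\bT^k$ of mesh $2^{-r}$, so that $B\Box_r\cong\bT^k$. Let $c\colon\Box_{r+1}\to\Box_r$ send a cell to the smallest cell containing it. On realisations, $c$ is homotopic to the identity. For ordinary categories, results like the following go back to Evrard \cite{Evr}.

\begin{lemma}\label{lem.approx}
Let $\sA$ be an $\infty$-category.
\begin{enumerate}[(i)]
\item Every map $\bT^k\to B\sA$ is homotopic to the realisation of a functor $\Box_r\to\sA$, for some $r$.
\item If $\phi,\phi'\colon\Box_r\to\sA$ have homotopic realisations, then for some $m$ the functors $\phi c^m$ and $\phi'c^m$ are joined by a zigzag of natural transformations.
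\end{enumerate}
\end{lemma}

\begin{proof}
Model $\sA$ by a quasi-category. We use Kan's fibrant replacement $\sA\to\mr{Ex}^\infty\sA$. It represents the map in (i), or the homotopy in (ii), by a functor $H\colon J\to\sA$. Here $J$ is the poset of simplices of an iterated barycentric subdivision of the triangulation $N\Box_r$ of $\bT^k$, respectively $N\Box_r\times\Delta^1$ of $\bT^k\times[0,1]$. Let $\lambda$ send a simplex lying in $\bT^k$ to the smallest cell of $\Box_r$ containing it. In case (ii), $H$ restricts on the two ends to $\phi\lambda$ and $\phi'\lambda$.

Subdivide $\bT^k$, respectively $\bT^k\times[0,1]$, into cubes of mesh $2^{-r-m}$. For a cell $x$, let $g(x)$ be the set of vertices of the triangulation whose open star contains every closed cell containing $x$. For large $m$ this set is non-empty, by the Lebesgue number lemma. It spans a face of the carrier simplex of each point of $x$, and it grows with $x$. So $g$ is a map of posets to $J$, and $\lambda g(x)\leq c^m(x)$ for cells $x$ in $\bT^k$, respectively in one of the ends.

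In case (i) this inequality shows that $g$ realises to a map homotopic to the identity, so $Hg$ is the required functor. In case (ii) the poset of cells is the product of $\Box_{r+m}$ and a zigzag. So $Hg$ joins $\phi\lambda g$ to $\phi'\lambda g$, and the inequality joins these to $\phi c^m$ and $\phi'c^m$.
\end{proof}

\subsection{Transfers and the proof of Proposition \ref{prop.products}}

Let $\sA$ be symmetric monoidal, with $B\sA$ group-like and hence an infinite loop space. A functor $\phi\colon\Box_r\to\sA$ gives a class in the cohomology group $[\bT^k,B\sA]$. Evaluating it on the framed fundamental class of $\bT^k$, for the invariant framing, gives an element
\[{\textstyle\int}\phi\in\pi_kB\sA.\]
This is additive, natural in $\sA$, and unchanged along natural transformations. If $\phi$ represents the pullback of $y\in\pi_kB\sA$ along the degree one collapse $\bT^k\to S^k$, then $\int\phi=y$.

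Multiplication by $2$ on $\bT^k$ induces a finite covering of posets $\mu\colon\Box_{r+1}\to\Box_r$. Summing over its fibres defines an additive operation $\mu_!$ on functors to $\sA$, which realises to the transfer \cite{KP}. As multiplication by $2$ preserves the invariant framing up to scaling, we have $\int\mu_!\phi=\int\phi$. Put $D\phi\coloneqq\mu_!(\phi c)$, which is again a functor on $\Box_r$. The commutative square formed by $\mu$ and $c$ is a pullback. We therefore have
\begin{equation}\label{eq.D}
{\textstyle\int} D\phi={\textstyle\int}\phi\qquad\text{and}\qquad D^m\phi\simeq\mu_!^m(\phi c^m).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop.products}]
Write $\sA=\prod_i\sA_i$. Then $B\sA$ and all the $B\sA_i$ are group-like, so it suffices to prove that $\pi_kB\sA\to\prod_i\pi_kB\sA_i$ is bijective for each $k\geq0$.

\smallskip\noindent\emph{Surjectivity.} Given $y_i\in\pi_kB\sA_i$, Lemma \ref{lem.approx}(i) provides functors $\phi_i\colon\Box_{r_i}\to\sA_i$ with $\int\phi_i=y_i$. The functors $\mu_!^{r_i-1}\phi_i$ all have source $\Box_1$. Together they form a functor to $\sA$, whose integral maps to $(y_i)$.

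\smallskip\noindent\emph{Injectivity.} Let $y$ be in the kernel, and represent its pullback to $\bT^k$ by a functor $\phi=(\phi_i)\colon\Box_r\to\sA$. Each $\phi_i$ is null-homotopic. By Lemma \ref{lem.approx}(ii) and \eqref{eq.D}, there are integers $m_i$ and zigzags
\[D^{m_i}\phi_i=\chi_{i,0}\to\chi_{i,1}\leftarrow\chi_{i,2}\to\cdots\leftarrow\chi_{i,2l_i}=\mathbf 1\]
ending at the constant functor at the unit. Put $\eta_i=\chi_{i,2}\oplus\chi_{i,4}\oplus\cdots\oplus\chi_{i,2l_i-2}$. Adding up the arrows gives a zigzag
\[D^{m_i}\phi_i\oplus\eta_i\lra\chi_{i,1}\oplus\chi_{i,3}\oplus\cdots\oplus\chi_{i,2l_i-1}\longleftarrow\eta_i\]
whose length is independent of $i$. These form a zigzag of functors to $\sA$. So $\chi\coloneqq(D^{m_i}\phi_i)_i$ has $\int\chi=0$.

Now let $\sigma\coloneqq(\bigoplus_{0\leq j<m_i}D^j\phi_i)_i$. Then $\phi\oplus D\sigma\simeq\sigma\oplus\chi$ as functors $\Box_r\to\sA$. Integrating and using \eqref{eq.D} gives $y+\int\sigma=\int\sigma$, so $y=0$.
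\end{proof}

\section{The homotopy type of the cobordism category}

In this section we prove Theorem \ref{thm.B}. We first construct the comparison map. We then show that it becomes an equivalence once manifolds are given exhaustions, and finally that finite families can be given exhaustions.

\subsection{Walls and the comparison map}

Let $\cC^n\subset\cC^\xi$ consist of the grids whose core is mapped into $U_n$. As $U_n$ is open, this is equivalent to $\cC^{\xi_n}$. Let $\cC^\varnothing$ consist of the grids with empty core. We write $G_q^n$, $F^n$ and $F^\varnothing$ for the corresponding realisations. The last of these is contractible.

Let $\Lambda$ be the space of sequences of paths $\gamma_n\colon[0,1]\to F^n$, for $n\geq0$, such that $\gamma_0(0)\in F^\varnothing$ and $\gamma_n(1)=\gamma_{n+1}(0)$. This is the homotopy limit of $F^\varnothing\to F^0\leftarrow F^1\leftarrow\cdots$. So Proposition \ref{prop.grid} gives
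\begin{equation}\label{eq.Lambda}
\Lambda\simeq\holim_n\hofib\big(\Omega^{\infty-2}MT\xi_n\to\Omega^{\infty-2}MT\xi\big)\simeq\Omega^{\infty-1}MT\xi_*.
\end{equation}

\begin{definition}
Let $X\in\cN_p(\Delta^k)$ have core $Y$. A \emph{wall} in $X$ is the germ along $Y$ of a cut $C$, transverse to the $A_i$, with $C\cap Y$ compact. It is \emph{$n$-deep} if $\ell(Y\setminus\inte C)\subset U_n$.
\end{definition}

Every compact subset of $Y$ lies in the interior of a wall, by Definition \ref{def.cob}(i) and Theorem \ref{thm.transversality}. By Definition \ref{def.cob}(ii), all sufficiently large walls are $n$-deep.

Let $\cW^n_{p,q}$ consist of the objects of $\cN_p$ together with $n$-deep walls $C_0\prec\cdots\prec C_q$. Let $\cW^\varnothing\subset\cW^0$ be the part where all walls are empty.

\begin{lemma}\label{lem.walls}
Forgetting the walls gives weak equivalences from $\|\cW^n\|$ and from $\|\cW^\varnothing\|$ to $B\Cob^{\xi_*}(d)$.
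\end{lemma}

\begin{proof}
Fix $p$, $k$ and $X\in\cN_p(\Delta^k)$. The fibre over $X$ is the semisimplicial set of $\prec$-chains of $n$-deep walls. Any finitely many walls lie in the interior of an $n$-deep wall, so this fibre is contractible. For $\cW^\varnothing$ the fibre has exactly one simplex in each degree, and is contractible too.
\end{proof}

Define $\Lambda'$ like $\Lambda$, using $\|\cW^\varnothing\|$ and the $\|\cW^n\|$. By Lemma \ref{lem.walls}, evaluating $\gamma_0$ at $0$ and forgetting the walls is a weak equivalence from $\Lambda'$ to the classifying space. Taking the germ along $Y\cap[C_0,C_q]$ gives compatible maps $\cW^n\to\cC^n$. Our comparison map is the resulting zigzag
\[\alpha\colon B\Cob^{\xi_*}(d)\overset{\simeq}{\longleftarrow}\Lambda'\lra\Lambda.\]

\subsection{Manifolds with exhaustions}

\begin{definition}
An \emph{exhaustion} is a sequence of walls $C_1\prec C_2\prec\cdots$ which cover the core, with $C_n$ being $n$-deep. Let $\cR_{p,q}$ consist of the objects of $\cN_p$ together with exhaustions $(C_{n,j})_{n\geq1}$, for $0\leq j\leq q$, which are \emph{interleaved}:
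\[C_{n,0}\prec\cdots\prec C_{n,q}\prec C_{n+1,0}\quad\text{for all }n.\]
The face maps in $q$ forget exhaustions. We put $C_{0,j}\coloneqq\varnothing$.
\end{definition}

Let $\rho\colon\|\cR\|\to B\Cob^{\xi_*}(d)$ be the forgetful map. It lifts to $\Lambda'$ as follows. Take a point of $\|\cR\|$ with coordinate $w\in\Delta^q$ in the $q$-direction. We let $\gamma_n(\tau)\in\|\cW^n\|$ have the walls
\[C_{n,0}\prec\cdots\prec C_{n,q}\prec C_{n+1,0}\prec\cdots\prec C_{n+1,q}\]
and the coordinate $((1-\tau)w,\tau w)\in\Delta^{2q+1}$, leaving all other data unchanged. This is compatible with face maps. Thus $\alpha\rho$ is represented by an explicit map $\|\cR\|\to\Lambda$.

\begin{proposition}\label{prop.exhaustions}
The map $\alpha\rho\colon\|\cR\|\to\Lambda$ is a weak equivalence.
\end{proposition}

\begin{proof}
\emph{Step 1: cutting into compact pieces.} The core $Y$ of an object of $\cR_{p,q}$ is the union of the \emph{windows} $Y\cap[C_{n,0},C_{n,q}]$, for $n\geq1$, and the \emph{gaps} $Y\cap[C_{n,q},C_{n+1,0}]$, for $n\geq0$. Taking germs along these gives a square
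\begin{equation}\label{eq.square}
\begin{tikzcd}
\cR_{\bullet,q}\rar\dar&\prod_{n\geq0}\cC^n_{\bullet,1}\dar{\prod e}\\
\prod_{n\geq1}\cC^n_{\bullet,q}\rar&\prod_{n\geq0}\cC^n_{\bullet,0}\times\cC^n_{\bullet,0}.
\end{tikzcd}
\end{equation}
The $n$th component of the bottom map records the last wall of window $n$ and the first wall of window $n+1$. Here window $0$ is empty.

We claim that this square is levelwise homotopy cartesian. Any compatible sequence of windows and gaps over $\Delta^k$ glues to an object of $\cR_{p,q}(\Delta^k)$. Indeed, condition (ii) of Definition \ref{def.cob} holds because the $n$th window and gap map to $U_n$. For condition (i), trivialise the compact pieces one after another, each time extending the trivialisation already chosen near the common wall; this is possible by Corollary \ref{cor.restriction}. The same argument shows that each object of $\cR_{p,q}(\Delta^k)$ is trivial together with all its walls.

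So all four corners are disjoint unions of homotopy quotients of Kan complexes by simplicial groups, a construction which commutes with products. The groups and the Kan complexes for $\cR_{p,q}$ are the pullbacks of those for the other corners. By Corollary \ref{cor.restriction} these are pullbacks along Kan fibrations, which proves the claim.

\smallskip\noindent\emph{Step 2: realising in $p$.} By Lemma \ref{lem.bicartesian} and Theorem \ref{thm.additivity}, the square \eqref{eq.square} stays homotopy cartesian after realisation. Lemma \ref{lem.bicartesian}(i) provides inverses in all factors at once, so Proposition \ref{prop.products} applies to the three products. Put $R_q=\|\cR_{\bullet,q}\|$ and $\overline G_q=\prod_{n\geq1}G_q^n$. We conclude that the homotopy fibre of $R_q\to\overline G_q$ over $(y_n)$ is
\begin{equation}\label{eq.fibre}
\prod_{n\geq0}G_1^n\big(y_n^{\mr{last}},y_{n+1}^{\mr{first}}\big),
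\end{equation}
where $y_0=\varnothing$ and the superscripts denote vertices.

\smallskip\noindent\emph{Step 3: realising in $q$.} Put $\overline F=\prod_{n\geq1}F^n$, and map $\Lambda$ to it by $(\gamma_n)\mapsto(\gamma_n(0))_{n\geq1}$. We obtain a semisimplicial map
\begin{equation}\label{eq.levelwise}
R_q\lra\Lambda\times^h_{\overline F}\overline G_q,
\end{equation}
which we claim is a levelwise weak equivalence. To check this we may take $w\in\Delta^q$ to be the first vertex, and compare homotopy fibres over $(y_n)\in\overline G_q$.

On the left the fibre is \eqref{eq.fibre}. On the right it is the product over $n\geq0$ of the spaces of paths in $F^n$ from $y_n^{\mr{first}}$ to $y_{n+1}^{\mr{first}}$. The map sends the $n$th gap to the edge from $C_{n,0}$ to $C_{n+1,0}$. The $2$-simplex spanned by $C_{n,0}$, $C_{n,q}$ and $C_{n+1,0}$ deforms this edge to a path depending only on $y_n$, followed by the edge given by the gap; for $q=0$ no deformation is needed. Lemma \ref{lem.cech} now shows that the map of fibres is a weak equivalence.

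By the same lemma, $\overline G_\bullet$ is the \v Cech nerve of the $\pi_0$-surjective map $\overline G_0\to\overline F$. Hence $\|\overline G_\bullet\|\simeq\overline F$. Homotopy colimits are stable under base change, so realising \eqref{eq.levelwise} gives $\|\cR\|\simeq\Lambda$.
\end{proof}

\subsection{Creating exhaustions}

Two exhaustions of one manifold may grow at very different rates, and then no finite chain of interleavings joins them. We therefore do not try to show that the fibres of $\rho$ are contractible. The following weaker statement is enough.

\begin{proposition}\label{prop.lift}
Every map from a finite complex to $B\Cob^{\xi_*}(d)$ lifts up to homotopy along $\rho$.
\end{proposition}

\begin{proof}
By Thomason's theorem on homotopy colimits, $B\Cob^{\xi_*}(d)$ is the classifying space of an ordinary category $\mathsf N$. Its objects are those of the groupoids $\cN_p(\Delta^k)$. A morphism $X\to X'$ consists of a face operator in $p$, a simplicial operator in $k$, and an isomorphism from the resulting restriction of $X$ to $X'$. Exhaustions can be restricted along such morphisms. In the same way $\|\cR\|$ is the classifying space of a category $\mathsf R$, and $\rho$ is induced by the forgetful functor. By simplicial approximation, we may assume that the given map comes from a functor $j\mapsto X_j$ from a finite poset $J$ to $\mathsf N$.

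Choose an exhaustion of each $X_i$, and a total order on the set $J$. We pass to subsequences $(C_n^i)_{n\geq1}$, choosing their terms in the lexicographic order of $(n,i)$. We take $C_n^i$ so far out that, for each $j\geq i$ in the poset, its restriction to $X_j$ has in its interior all earlier choices that restrict to $X_j$. This is possible since there are finitely many of these, and each meets the core in a compact set. The subsequences are still exhaustions. For each $j$, the restrictions to $X_j$ of the $(C_n^i)_n$ with $i\leq j$ are now interleaved, according to the total order.

Let $J'$ be the poset of pairs $i\leq j$, with $(i,j)\leq(i',j')$ if $i'\leq i$ and $j\leq j'$. Send $(i,j)$ to $X_j$ with the restrictions of the exhaustions $(C_n^a)_n$ for all $a\leq i$. This is a functor $J'\to\mathsf R$, which lifts the given functor along the projection $(i,j)\mapsto j$. That projection is a cocartesian fibration whose fibres have initial objects. It is therefore a weak equivalence, and we have the required lift.
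\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
By \eqref{eq.Lambda} it suffices to prove that $\alpha$ is a weak equivalence. Proposition \ref{prop.exhaustions} says that $\alpha\rho$ is one, and Proposition \ref{prop.lift} says in particular that $\rho$ is surjective on path components. So $\alpha$ is bijective on path components and surjective on all homotopy groups.

Suppose that $\beta\colon S^k\to B\Cob^{\xi_*}(d)$ is such that $\alpha\beta$ is null-homotopic. By Proposition \ref{prop.lift} we have $\beta\simeq\rho\beta'$ for some $\beta'$. Then $\alpha\rho\beta'$ is null-homotopic, hence so is $\beta'$, and hence so is $\beta$. Thus $\alpha$ is also injective on homotopy groups. Both $\alpha$ and \eqref{eq.Lambda} are natural in $\xi_*$ by construction.
\end{proof}

By Lemma \ref{lem.AfromB}, this also proves Theorem \ref{thm.A}.

\appendix

\section{Foundational results}

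This appendix contains the general facts about presheaves and about topological manifolds that were used above.

\subsection{Presheaves}

We tacitly replace our groupoids by small ones on which pullback is strictly functorial. A natural map $\cF(S)\to\cF'(S\times[0,1])$, called a \emph{concordance}, induces a homotopy of maps $|\cF|\to|\cF'|$.

\begin{lemma}\label{lem.presheaves}
A map $\cF\to\cF'$ of presheaves on parameter spaces induces a weak equivalence $|\cF|\to|\cF'|$ in each of the following cases.
\begin{enumerate}[(i)]
\item It is a map of presheaves of spaces which is a weak equivalence on all stalks.
\item The objects of $\cF$ are objects of $\cF'$ with additional data, and for each $X\in\cF'(\Delta^k)$ the simplicial set $[m]\mapsto\{\text{data on }X\times\Delta^m\}$ is weakly contractible.
\item Both have the same objects, namely families with data that determine a closed subset $Z$, and every open neighbourhood of $Z$ in an object is again an object. The morphisms of $\cF$ are the isomorphisms, and those of $\cF'$ are the germs along $Z$.
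\end{enumerate}
\end{lemma}

By (iii), passing from germs along one such closed set to germs along a smaller one is also a weak equivalence.

\begin{proof}
(i) The functor $|-|$ preserves homotopy colimits, and takes the presheaf represented by $S$ to the singular complex of $S$. By \cite{DI} it therefore inverts hypercovers. By \cite{DHI} it then inverts all stalkwise weak equivalences.

(ii) Let $\cF^m(S)$ consist of the $X\in\cF'(S)$ with data on $X\times\Delta^m$. Contracting $\Delta^m$ gives a concordance, which shows that $|\cF|=|\cF^0|\to|\cF^m|$ is a weak equivalence. By hypothesis, realising in $m$ yields $|\cF'|$.

(iii) Let $\mathsf E(S)$ be the category with the same objects, whose morphisms are the open embeddings that preserve the data and whose image contains $Z$. The functor $\mathsf E(S)\to\cF'(S)$ has cofiltered comma categories, so it is a weak equivalence. The space $B\mathsf E(S)$ is the realisation in $m$ of the groupoids $\mathsf E_m(S)$ of chains $X_0\subset\cdots\subset X_m$. The concordance $X_i\times[0,1)\cup X_0\times[0,1]$ deforms such a chain to a constant one. Hence $|\cF|=|\mathsf E_0|\to|\mathsf E_m|$ is a weak equivalence for all $m$.
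\end{proof}

\subsection{Charts and isotopy extension}

Consider a family with cuts $A_0\prec\cdots\prec A_p$ and $C_0\prec\cdots\prec C_q$, with each $A_i$ transverse to each $C_j$. Either list may be empty. The frontiers stratify $X$. In each fibre they have bicollars compatible with the transverse cuts, and collars are unique up to canonical isotopy \cite[Essay I, Appendix A]{KS}. The following are the respectful union lemma and isotopy extension theorem of Siebenmann \cite[6.5, 6.6, 6.9, 6.10]{Sie}; see also \cite[Appendix A]{GLK}.

\begin{theorem}\label{thm.charts}
\begin{enumerate}[(i)]
\item Each compact subset of a fibre $X_b$ lies in a chart $S'\times V\hookrightarrow X$, over a neighbourhood $S'$ of $b$, in which all cuts are products.
\item Let $S$ be a point. Consider a family, parametrised by a cube, of cut-preserving open embeddings of an open subset into $X$, one of which is the inclusion. Near any given compact set, it agrees with a compactly supported cut-preserving ambient isotopy.
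\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.restriction}
Let $Z'\subset Z$ be closed unions of strata of the compact core of a grid. The moduli space of germs along $Z$ is a disjoint union of homotopy quotients $\Bun(Z)\sslash\Top(Z)$, of germs of $\xi$-structures by germs of cut-preserving homeomorphisms. Restriction to $Z'$ is a Kan fibration on both factors, so its homotopy fibres are the moduli spaces of extensions. In particular, a decomposition $Z=Z_1\cup Z_2$ gives a homotopy cartesian square of moduli spaces.
\end{corollary}

\begin{proof}
By Theorem \ref{thm.charts}(i), a germ along $Z$ over $\Delta^k$ is locally trivial apart from its $\xi$-structure, and hence trivial. This gives the first claim. Restriction of homeomorphisms is a Kan fibration by Theorem \ref{thm.charts}(ii). Restriction of structures is one because a homotopy defined near $Z'$ extends, after multiplying its time parameter by a bump function. Finally, extensions of a germ from $Z_1$ to $Z$ are the same as extensions from $Z_1\cap Z_2$ to $Z_2$.
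\end{proof}

\subsection{Transversality}

\begin{theorem}\label{thm.transversality}
Let $V$ be a manifold of any dimension, with cuts $A_0\prec\cdots\prec A_p$ (possibly none) and disjoint closed subsets $V_-$ and $V_+$. There is a cut $C$, transverse to all the $A_i$, with $V_-\subset\inte C$ and $C\cap V_+=\varnothing$.
\end{theorem}

\begin{proof}
Choose a continuous function that is $-1$ on $V_-$ and $1$ on $V_+$. We use topological transversality, which holds in all dimensions and relative to closed sets \cite[Essay III]{KS}, \cite{Qui}, \cite[\S9.5]{FQ}. Perturb the function to be transverse to $0$ on the hypersurfaces $\partial A_i$, and constant across thin bicollars of them. Then perturb it, relative to smaller bicollars, to be transverse to $0$ everywhere. If the total change is less than $1$, the set where the function is non-positive is the required cut.
\end{proof}

\end{document}
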